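# Rational channels: a complete solution of Pachl's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1982 Pachl asked whether deadlock is decidable for communicating finite state machines whose reachable channel contents form rational relations. We show that it is not, and we determine the answer on every communication graph: the problem is decidable exactly when no two undirected cycles share a vertex. Under the weaker promise that safety, if true, has a rational inductive invariant, reachability is decidable exactly when every connected component has at most one cycle.

## 1. The problem and the results

A *protocol* on a finite directed multigraph $G$ has a finite automaton (a *process*) at each vertex and a perfect unbounded FIFO channel on each edge. A transition sends or receives one letter. A *configuration* consists of a composite state $\mathbf s$ and the channel contents, which are initially empty. It is a *deadlock* if all channels are empty and no process can send.

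A set of configurations is *rational* if, for each $\mathbf s$, its tuples of channel contents are accepted by a nondeterministic multitape automaton. It is *recognizable* if it is a finite union of *boxes* $\{\mathbf s\}\times\prod_e L_e$ with each $L_e$ regular. A protocol has the *rational channel property* (RCP) if its reachable set is rational. This is a promise: no description of that set is supplied.

Throughout, *cycle* refers to the underlying undirected multigraph. Loops and pairs of parallel edges count as cycles.

**Previous results.** Reachability is undecidable in general [BZ]. Without a promise, it is decidable exactly on forests [P, §7; LMP]. Pachl proved it decidable on every graph when the reachable set is recognizable [P, 9.6], by enumerating runs and inductive invariants in parallel. That argument fails for rational sets, whose inclusion problem is undecidable.

Under RCP, Pachl obtained decidability for directed cycles, for two parallel channels, and for a few other small graphs [P, 8.7, 10.3, 10.4]. He posed the general case as Open Problem 9.2 and called it "the key open question".

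Later work classifies topologies for other models, such as lossy channels [CS] and pushdown processes [HLMS], or decides reachability of rational *targets* along restricted runs [BFS]. I know of no earlier solution of Pachl's problem.

**Theorem A.** Let $G$ be a finite directed multigraph.

1. If no two distinct cycles of $G$ share a vertex, then reachability of recognizable targets is decidable for protocols on $G$ with RCP.
2. Otherwise, each of the following is undecidable for protocols on $G$ with RCP: reachability of a deadlock, of a given composite state, and of a given configuration with empty channels.

For example, undecidability holds for a sender with three channels to one receiver, and for a server with two-way links to two clients.

Pachl also asked for a theory of "rational proofs" [P, §11]. An *inductive invariant* is a set of configurations that contains the initial ones and is closed under moves.

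**Theorem B.** Consider protocols on $G$ with a recognizable target, under the promise that the target is either reachable or disjoint from some rational inductive invariant. Reachability is decidable under this promise if and only if every connected component of $G$ has at most one cycle.

In the undecidable cases, no sound system of mechanically checkable proofs can certify all safe instances, since enumerating proofs and runs would then decide the problem.

The scheduling argument in §3 develops Pachl's priority arguments. The use of the inequality relation in §6 goes back to Griffiths [G]. The use of a unary tape as a measuring rod in §5 goes back to Ibarra [I]. The main difficulty is to make the *exact* reachable set rational at every composite state, for every orientation of the edges.

## 2. Conventions

Our algorithms allow silent moves and several initial states. Our lower bounds produce *strict* protocols, which have neither, as in [P].

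We use the following standard facts [S].

* Rational relations are closed under union, concatenation, Cartesian product, projection, and intersection with recognizable relations. They are also closed under applying a rational transduction, from words to tuples of words, to one coordinate.
* One-coordinate rational relations are regular. Presburger conditions on the lengths of the coordinates define rational relations.
* *Automatic* relations, which are read synchronously with padding, are rational and are closed under first-order definitions. They include equality, the prefix order, prefixing by a fixed word, and letter-to-letter transductions.

If the first move of some process in a run is already enabled at the start, it can be moved to the front without changing the final configuration.

## 3. Decidability

Call a configuration *thin* if at most one channel is nonempty and that channel, if any, lies on a cycle. A *thin step* goes between thin configurations. It is either a single move or a *rendezvous*: a send on an empty channel followed at once by its receipt.

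**Lemma 1.** Suppose each component of $G$ has at most one cycle. Every run from a thin configuration to one with empty channels can be reordered into thin steps.

*Proof.* It suffices to bring one thin step to the front of a nonempty run. Choose a process $v$ with moves remaining, taking the receiver of the nonempty channel if there is one. Work in the component of $v$.

If some process's next move is silent or uses the nonempty channel, perform it first. Otherwise, let each unfinished process point along the empty channel used by its next move. The process at the other end is also unfinished, because that channel starts and ends empty. Follow the pointers from $v$.

If two distinct processes point to each other along the same channel, their next moves form a rendezvous. If not, the pointers go round the component's unique cycle, so all channels are empty. Among the next moves of the processes on this cycle, the earliest in the run must be a send. Perform it first. ∎

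For a set $T$ of processes, a *$T$-run* is a run from an initial configuration in which only members of $T$ move.

**Lemma 2.** Suppose each component of $G[T]$ has at most one cycle. There is a procedure that, given a protocol $\mathcal P$ and a box $\mathcal B$, halts only if no $T$-run reaches $\mathcal B$. It does halt if some rational inductive invariant of $\mathcal P$ avoids $\mathcal B$.

*Proof.* Let $\mathcal B=\{\mathbf s\}\times\prod L_e$. Halt at once if a process outside $T$ has a noninitial state in $\mathbf s$, or has an outgoing channel $e$ with $\varepsilon\notin L_e$.

Otherwise build a protocol $\mathcal P'$ on $G[T]$ that discards the letters which will never be received. The sender of $e$ maintains a complete DFA for $L_e$ whose initial state has no incoming transitions. Any send on $e$ may be replaced by a silent move that feeds the letter to this DFA. A real send is allowed only if $e$ lies within $T$ and the DFA is still in its initial state. Receives on channels entering $T$ are deleted.

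A $T$-run reaches $\mathcal B$ exactly when $\mathcal P'$ reaches a *bad* configuration: the states agree with $\mathbf s$, all DFAs accept, and all channels are empty.

Enumerate the recognizable sets of thin configurations of $\mathcal P'$. Halt on finding one that contains the initial configurations, contains no bad one, and is closed under thin steps. These conditions are decidable, and halting is sound by Lemma 1.

Now let $I$ be a rational inductive invariant avoiding $\mathcal B$. Define a *completion* of a configuration of $\mathcal P'$ as follows. Give the outside processes their states in $\mathbf s$, and make the missing channels empty. Then append, to each channel with sender in $T$, any word that leads its DFA to the current DFA state.

The configurations with a completion in $I$ form a rational inductive invariant of $\mathcal P'$ with no bad member. Its thin part is recognizable, since only one channel at a time is nonempty. So the enumeration halts. ∎

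Take $T$ to be all processes and search for a run in parallel. This proves the positive half of Theorem B.

### Proof of Theorem A(1)

Make $G$ connected by adding unused bridges. By induction on $|T|$, we construct a procedure $\mathrm{Check}(\mathcal P,T,\mathcal B)$ with two properties.

* *Soundness:* if it halts, no $T$-run reaches the box $\mathcal B$.
* *Completeness:* it halts if $\mathcal P$ has RCP and no run at all reaches $\mathcal B$.

As above, this suffices.

Deleting the bridges of $G$ leaves disjoint cycles and isolated vertices. If $T$ lies within one of these, use Lemma 2.

Otherwise some bridge $e$ separates $T$. Let $U$ be its sender's side and $V$ its receiver's side. Write $\mathcal B=\mathcal B_U\times L_e\times\mathcal B_V$. Guess a regular language $Q_\iota$ for each initial configuration $\iota$ of $V$, and put $Q=\bigcap_\iota Q_\iota$. Let $\mu$ be a morphism onto a finite monoid that recognizes both $Q$ and $L_e$.

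Define a protocol $\mathcal P_V$ on $G[V]$ by giving the receiver of $e$ a register, initially any element of $\mu(Q)$. A receipt of $a$ on $e$ becomes a silent move that changes the register from $\mu(a)m$ to $m$, for any $m$.

Dovetail over all guesses, and halt when all the following calls halt for some guess:

$$\mathrm{Check}(\mathcal P,\ T\cap U,\ \mathcal B_U\times\overline{Q_\iota}\times\{\iota\})\quad\text{for each }\iota,$$

$$\mathrm{Check}(\mathcal P_V,\ T\cap V,\ \mathcal B_V\times\{m\})\quad\text{for each }m\in\mu(L_e).$$

*Soundness.* Suppose a $T$-run reaches $\mathcal B$, sending $zy$ on $e$ and receiving $z$. Its $U$-moves can be performed with $V$ idle in any $\iota$. The first calls therefore force $zy\in Q$. Its $V$-moves then give a $(T\cap V)$-run of $\mathcal P_V$ from register $\mu(zy)$ to register $\mu(y)\in\mu(L_e)$. This contradicts the second calls.

*Completeness.* Choose

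$$Q_\iota=\{w:(u,w,\iota)\in\mathrm{Reach}(\mathcal P)\text{ for some }u\in\mathcal B_U\}.$$

These languages are regular by RCP, and the first calls halt by induction. We claim that

$$\mathrm{Reach}(\mathcal P_V)=\{(v,\mu(y)):(u,y,v)\in\mathrm{Reach}(\mathcal P),\ u\in\mathcal B_U\}.\tag{1}$$

For $\supseteq$, the word sent on $e$ belongs to every $Q_\iota$, and we project the run as in the soundness proof.

For $\subseteq$, take a run of $\mathcal P_V$ from $\iota$ to $(v,m)$ that simulates the receipt of $z$. Its initial register is $\mu(z)m\in\mu(Q)$. Pick $y$ with $\mu(y)=m$. Then $zy\in Q\subseteq Q_\iota$. So $\mathcal P$ reaches some $(u,zy,\iota)$ with $u\in\mathcal B_U$, and from there reaches $(u,y,v)$.

By (1), $\mathcal P_V$ has RCP. Its targets are unreachable because $\mu$ recognizes $L_e$. Hence the second calls halt too. ∎

## 4. Wires

The union of two distinct cycles with a common vertex contains one of two subgraphs:

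* a *figure-eight*: two closed paths at one vertex;
* a *theta*: three internally disjoint paths between two vertices.

A connected graph with two cycles contains one of these or a *dumbbell*: two disjoint cycles joined by a path. We work on such a subgraph and leave the rest of $G$ inactive.

Call the branching vertices *hubs* and the paths *wires*. Each wire has an alphabet and two ends, called *ports*. A wire is *directed* if all its edges point the same way. To *handle* a letter at an end of an edge means to send or receive it, as the orientation dictates.

Each interior vertex of a wire is a *relay*. From its initial *rest* state it handles any letter on one edge, handles the same letter on the other edge, and returns to rest. If one action is a receive and the other a send, the receive comes first.

The *history* of a hub is the tuple of words it has handled at its ports. The *history set* of a hub state consists of the histories of all paths from an initial state to it, whether or not they are executable. Write a joint history of the hubs as $(x,y)$, where $x_i,y_i$ are the words at the two ports of wire $i$. For a set $Z$ of joint histories, define its *cancellation*

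$$D(Z)=\{(p,r):(zp,zr)\in Z\text{ for some tuple }z\}.$$

Put $D(X,Y)=D(X\times Y)$. Let $D^i$ be the variant in which only $z_i$ may be nonempty. These operations distribute over unions.

**Lemma 3.**

(a) If $Z$ is automatic, then $D(Z)$ is rational.

(b) If $X$ and $Y$ are rational, then $D^i(X,Y)$ is rational.

(c) Let $Za$ be obtained by appending a fixed letter $a$ at a fixed port. If $D(Z)$ is rational, then so is $D(Za)$.

*Proof.* (a) Run the synchronous automaton. On each wire, check equality and suppress output up to a guessed position.

(b) Run both automata. Up to a guessed moment, synchronize them on tape $i$ and suppress that tape's output.

(c) $D(Za)$ is the union of $D(Z)a$ and a second set. The second set consists of the tuples that are empty at the given port and lie in $D(Z)$ once $a$ is prefixed at the opposite port. Both sets are rational. ∎

Relay states and channel contents are *consistent* with a joint history if relay paths ending in those states can be chosen so that, on each channel,

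$$\text{word sent}=\text{word received}\cdot\text{content}.$$

Let $\mathrm{Con}(Z)$ be the set of relay states and contents consistent with some member of $Z$. Empty channels with resting relays are consistent with $(x,y)$ exactly when $x=y$.

**Lemma 4.** If $D(Z)$ is rational, then so is $\mathrm{Con}(Z)$.

*Proof.* Fix the relay states. Along a wire with $k$ edges, list in order the $2k$ words handled at the ends of the edges. Across a channel, consecutive words differ by its content. Across a relay, they are equal or differ by a last letter fixed by its state.

Consecutive words are thus prefix-comparable, so the shortest is a prefix of all of them. Adding or deleting a common prefix preserves every constraint. Hence $\mathrm{Con}(Z)$ consists of the data consistent with a member of $D(Z)$ in such a way that one listed word on each wire is empty.

Fix which words are empty. Each wire then splits into two independent halves. The words in one half satisfy an automatic relation, and its contents are obtained by suppressing prefixes during a synchronous scan. These contents are therefore a rational transduction of the word at that half's port. So $\mathrm{Con}(Z)$ is a finite union of coordinatewise rational images of $D(Z)$. ∎

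**Lemma 5.** Consistent paths of the hubs and relays can be interleaved into a run if either of the following holds.

(a) The subgraph has no directed cycle.

(b) The hub paths can be interleaved so that, on each directed wire, the $k$-th receipt at the receiving port follows the $k$-th send at the sending port, for every $k$.

*Proof.* Order the events of each process, and put each send before its receipt. We must show that this precedence relation is acyclic. A precedence cycle would project to a closed directed walk, which settles (a).

Such a walk uses only directed wires. A precedence chain that enters a directed wire at its $k$-th send can leave it only at a receipt of index at least $k$. Under (b), a cycle would therefore move strictly forward in the hub interleaving, which is impossible. ∎

**Making hubs strict.** In §§6–7 we describe hubs using several initial states, silent moves and two-letter transitions. We split each two-letter transition through a new state, handling the lower-numbered wire first. We then add a fresh initial state and replace paths labelled $\varepsilon^*a\varepsilon^*$ by transitions.

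The fresh state has only the empty history, which permits no cancellation in those two constructions. Every other new history set is a finite union of old ones with letters appended. By Lemma 3(c), it suffices to prove that $D$ is rational at the original states.

## 5. A queue machine

We reduce from the following problem, which is undecidable by Conway's theorem [C]. We are given $n_0\in\mathbb N$ and a function

$$g(dm+i)=\sigma_i m+\tau_i\qquad(0\le i<d,\quad \sigma_i,\tau_i\in\mathbb N).$$

The instance is *positive* if some iterate $g^k(n_0)$ equals 1.

Consider words over $\{\alpha,\beta,\square,\#\}$, divided into blocks by $\#$. A word is *faulty* if the number of $\beta$'s in some block differs from the number of $\alpha$'s in the next block. It is *plainly faulty* if, for some two consecutive blocks, exactly one of these numbers is zero.

A *rewrite* replaces one $\beta$ in a block and one $\alpha$ in the next by $\square$'s, or does the reverse. Rewrites preserve all the differences in question. Every faulty word can be rewritten to a plainly faulty word, and back.

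For $n=dm+i$, put $[n]=(\alpha^d\beta^{\sigma_i})^m\alpha^i\beta^{\tau_i}$. Let $W$ be the regular language consisting of the plainly faulty words together with

$$\beta^{n_0}\#\,\{[n]\#:n\ne1\}^*\,\alpha .$$

It has exactly one nonfaulty word in a positive instance, and none otherwise. Its closure $\widehat W$ under rewrites therefore consists of **all faulty words and a finite set**. Also, $\widehat W$ meets $\{\square,\#\}^*$ exactly in positive instances.

Let $\Sigma=\{\alpha,\beta,\square,\#,\dashv\}$ and $\Gamma=\Sigma\cup\{t\}$. Construct a letter-to-letter transducer $\mathcal T$ with three kinds of passes:

* from $q_0$ to $q_1$: read $t^{|w|+1}$ and write $w{\dashv}$, for some $w\in W$;
* from $q_1$ to $q_1$: read $w{\dashv}$ and write $w'{\dashv}$, where $w'$ is one rewrite of $w$;
* from $q_1$ to $q_f$: copy a word of $\{\square,\#\}^*{\dashv}$.

Every other state is interior to one kind of pass. No transition enters $q_0$ or leaves $q_f$. Let $P_{s,q}$ be the set of input–output pairs of paths from $s$ to $q$, and put $P_q=P_{q_0,q}$. Define

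$$K_q=\{c:\ hc=t^nh'\text{ for some }n\ge0\text{ and }(h,h')\in P_q\}.$$

Here $|c|=n$. These words are the queue contents at state $q$ when $\mathcal T$ starts with queue $t^n$, reads from the front and writes at the back.

**Lemma 6.** The set $K_{q_f}$ is finite, and is nonempty exactly in positive instances. For every $q$, the following relation is rational:

$$J_q=\{(c,t^m):c\in t^*\Sigma^*,\text{ and }c\in K_q\text{ or }m\ne|c|\}.$$

*Proof.* The sets $K_q$ are as follows.

* For $q_0$ and the states inside the first pass, $K_q$ is regular.
* $K_{q_1}=\widehat W{\dashv}\ \cup\ t^+W{\dashv}$. The machine is stuck on the second part.
* Inside a later pass, $K_q$ consists of the words $v{\dashv}u'$ such that $uv\in\widehat W$ and $(u,u')$ labels a partial pass from $q_1$ to $q$.
* $K_{q_f}=(\widehat W\cap\{\square,\#\}^*){\dashv}$.

The last item gives the first assertion.

Next, each $K_q$ is the set of words having an accepting run of positive total weight in some finite automaton with weights in $\{-1,0,1\}$. For faulty words, guess two consecutive blocks and the sign of the difference. Regular sets and finite unions are immediate, except for the empty word, which we add to $J_q$ separately when needed. For $v{\dashv}u'$, guess the state of the weighted automaton between $u$ and $v$. Run from that state on $v$, and then run up to that state on a guessed $u$, while checking $(u,u')$ against $\mathcal T$.

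Let a transition of weight $\omega$ output $t^{1+\omega}$. A run on $c$ then outputs $|c|$ plus its total weight, in unary. It follows that

$$\{(c,t^m):m<|c|+\text{the weight of some accepting run on }c\}$$

is rational. When $m=|c|$, this condition says exactly that $c\in K_q$. Add all pairs with $m\ne|c|$ and restrict $c$ to $t^*\Sigma^*$ to obtain $J_q$. ∎

The automaton for $J_q$ is not computed from the instance. We use only its existence.

Every member of $P_{q_f}$ has the form $(t^\kappa h,h')$ with $\kappa\ge1$ and $h,h'\in\Sigma^+$. Call it *genuine* if $h$ is a prefix of $h'$. In that case $h'=hc$ with $c\in K_{q_f}$ and $|c|=\kappa$. Every $c\in K_{q_f}$ arises in this way. Lemma 6 therefore gives:

**(G)** Genuine pairs exist exactly in positive instances. They involve only finitely many $\kappa$. For each $\kappa$, the corresponding pairs $(h,h')$ form an automatic relation.

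## 6. Figure-eights

From the instance we can compute an automaton for

$$R=\{(u,v)\in\Sigma^*\times\Sigma^*:u\ne v\}\ \cup\ \{(hf,h'):(t^\kappa h,h')\in P_{q_f},\ h,f\in\Sigma^*\}.$$

By (G), the set $\{u:(u,u)\in R\}$ is regular, and is nonempty exactly in positive instances. In particular, $R$ is automatic.

On each wire choose a first port, taking the sending port if the wire is directed. The hub runs the automaton for $R$ on the two first ports. On accepting, it enters a state $s$. There it repeatedly handles any letter at one second port and the same letter at the other.

Before $s$, the second ports have empty histories, so cancellation leaves the rational history set unchanged. At $s$, the history set is the Cartesian product of $R$ and equality, so Lemma 3(a) applies. Lemma 5(b) makes every consistent configuration reachable. By Lemma 4, the protocol has RCP.

The configuration with hub state $s$, resting relays and empty channels is reachable exactly in positive instances.

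## 7. Thetas

Here the two hubs may be unable to wait for each other. We add two kinds of *decoy* behaviour. They never reach the target, but they enlarge the reachable set until it is rational.

Call the hubs $A$ and $B$. If the theta has a directed cycle, name the hubs and wires so that wire 1 is directed from $A$ to $B$, wire 2 is directed from $B$ to $A$, and wire 3 is not directed from $B$ to $A$. Otherwise name them arbitrarily.

Histories lie in $M=\Gamma^*\times\Sigma^*\times t^*$. Put

$$\ell(y)=|y_1|-|y_2|-|y_3|,\qquad \Delta=\{(u,u,\varepsilon):u\in\Sigma^*\},\qquad\Theta=t^*\times\{\varepsilon\}\times t^*.$$

For $\bowtie$ among $=,<,>,\ne$, let $M_{\bowtie}=\{y\in M:\ell(y)\bowtie0\}$. Finally, let

$$S_0=\{(h,h',\varepsilon):h,h'\in\Sigma^*,\ h\text{ is not a prefix of }h'\}.$$

### The protocol

**Hub $A$** starts in a state with a loop $(t,\varepsilon,t)$. It may move silently to a second state with loops $(a,a,\varepsilon)$, for $a\in\Sigma$. Its history sets are

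$$X_1=\{(t^n,\varepsilon,t^n):n\ge0\},\qquad X_2=X_1\Delta .$$

**Hub $B$** has three parts, each with its own initial state.

1. *Main part.* Run $\mathcal T$ from $q_0$, with input on wire 1 and output on wire 2. At $q_f$, add loops $(a,\varepsilon,t)$ for $a\in\Sigma$.

2. *Length decoy.* There are states $\varphi_=$ (initial), $\varphi_>$ and $\varphi_<$. In this item $a$ ranges over $\Gamma$ and $b$ over $\Sigma$.
   * All three states have loops $(a,b,\varepsilon)$ and $(a,\varepsilon,t)$.
   * Transitions $(a,\varepsilon,\varepsilon)$ lead from $\varphi_=$ and $\varphi_>$ to $\varphi_>$.
   * Transitions $(\varepsilon,b,\varepsilon)$ and $(\varepsilon,\varepsilon,t)$ lead from $\varphi_=$ and $\varphi_<$ to $\varphi_<$.
   * Silent moves lead from $\varphi_>$ and $\varphi_<$ to every main state.

3. *Prefix decoy.* Start in a state with loops $(t,\varepsilon,\varepsilon)$ and $(\varepsilon,\varepsilon,t)$. Then run a synchronous automaton for $S_0$. On accepting, move silently to $q_f$.

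Main transitions preserve $\ell$, and the loops at $q_f$ preserve $\Theta S_0$. The history sets of $B$ are therefore:

| State | History set |
|---|---|
| $\varphi_{\bowtie}$ | $M_{\bowtie}$ |
| in the prefix decoy | $\Theta S$, with $S\subseteq\Sigma^*\times\Sigma^*\times\{\varepsilon\}$ automatic |
| main state $q\ne q_f$ | $M_{\ne}\cup(P_q\times\{\varepsilon\})$ |
| $q_f$ | $M_{\ne}\cup\Theta S_0\cup H$ |

Here $H$ consists of the main histories at $q_f$ that lie outside $\Theta S_0$:

$$H=\{(t^\kappa hf,h',t^{|f|}):(t^\kappa h,h')\in P_{q_f},\ hf\text{ is a prefix of }h'\}.$$

These come from genuine pairs and satisfy $|f|\le\kappa$. By (G), $H$ is a finite union of sets $(t^\kappa,\varepsilon,t^j)S$, with $S\subseteq\Sigma^*\times\Sigma^*\times\{\varepsilon\}$ automatic.

The target has $A$ in its second state, $B$ in $q_f$, resting relays and empty channels. The set $X_2$ misses both $M_{\ne}$ and $\Theta S_0$. It meets $H$ exactly when a genuine pair exists. So the target is consistent exactly in positive instances.

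### Rationality

**Lemma 7.** $D(X_i,Y)$ is rational for $i=1,2$ and every history set $Y$ of $B$.

*Proof.* By the table, three cases suffice.

**Case 1: $Y=M_{\bowtie}$.** Let $\mathrm{Suf}(X)$ be the set of coordinatewise suffixes of members of $X$. Since $\ell$ vanishes on $X_i$,

$$D(X_i,M_{\bowtie})=\{(p,r):p\in\mathrm{Suf}(X_i),\ \ell(r)-\ell(p)\bowtie0\}.\tag{2}$$

We have $\mathrm{Suf}(X_1)=\Theta$ and $\mathrm{Suf}(X_2)=C\Delta$, where

$$C=(t^*\Sigma^*\times\{\varepsilon\}\times t^*)\ \cup\ (\{\varepsilon\}\times\Sigma^*\times t^*).$$

Both $\Theta$ and $C$ are recognizable. Intersect the length condition with $p\in\Theta$ or with $p\in C$. In the second case, then append $\Delta$ to $p$, which does not change $\ell(p)$. Thus (2) is rational.

**Case 2: $Y=Y'S$**, where $Y'$ is $\Theta$ or a single member of it, and $S\subseteq\Sigma^*\times\Sigma^*\times\{\varepsilon\}$ is automatic.

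Write $X_i=X_1S'$, where $S'$ is trivial or $\Delta$. The unary relation $E=D(X_1,Y')$ is Presburger, hence rational. Let $E_0$ be its subset with $p_1=r_1=\varepsilon$. Cancellation on wire 1 either stays within the initial $t$'s or removes all of them on both sides. Hence

$$D(X_i,Y)=E\cdot D^2(S',S)\ \cup\ E_0\cdot D(S',S).$$

This is rational by Lemma 3.

**Case 3: $Y=M_{\ne}\cup Y_q$**, where $Y_q=P_q\times\{\varepsilon\}$.

For $X_1$, we have $D(X_1,Y_q)=D^1(X_1,Y_q)$. Lemma 3(b) and Case 1 finish this subcase.

For $X_2$, define for each state $s$ of $\mathcal T$ the rational sets

$$X^s=\{(cu,u,t^m):(c,t^m)\in J_s,\ u\in\Sigma^*\},\qquad Y^s=P_{s,q}\times\{\varepsilon\}.$$

By Lemma 3(b), the set $F=\bigcup_s\big(D^1(X^s,Y^s)\cup D^2(X^s,Y^s)\big)$ is rational. We prove

$$D(X_2,Y_q)\ \subseteq\ F\ \subseteq\ D(X_2,Y_q)\cup D(X_2,M_{\ne}).\tag{3}$$

This gives $D(X_2,Y)=F\cup D(X_2,M_{\ne})$, which is rational by Case 1.

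*First inclusion.* Let $z$ be a common prefix of $x=(t^nu,u,t^n)$ and $y\in Y_q$. Then $z_3=\varepsilon$. Let $v,v'$ be the prefixes of $z_1,z_2$ of length $\min(|z_1|,|z_2|)$. Let $s$ be the state reached after $(v,v')$ on a path for $y$.

Write $u=v'u'$. Since $v$ is a prefix of $t^nv'$, we have $t^nv'=vc$ with $c\in K_s$. Cancelling $(v,v',\varepsilon)$ from $x$ and $y$ leaves $(cu',u',t^n)\in X^s$ and a member of $Y^s$. What remains of $z$ lies on a single wire.

*Second inclusion.* Let $(p,r)$ arise by cancellation from $x=(cu,u,t^m)\in X^s$ and $y\in Y^s$.

If $m\ne|c|$, then $p\in\mathrm{Suf}(X_2)$ and $\ell(p)-\ell(r)=|c|-m\ne0$. By (2), $(p,r)\in D(X_2,M_{\ne})$.

If $m=|c|$, then $c\in K_s$. So $vc=t^mv'$ for some $(v,v')\in P_s$. Prefixing $(v,v',\varepsilon)$ takes $x$ into $X_2$ and $y$ into $Y_q$. Hence $(p,r)\in D(X_2,Y_q)$. ∎

### Every consistent configuration is reachable

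If the theta has no directed cycle, this is Lemma 5(a). Suppose it has one.

Call a path of $B$ *prompt* if, for each $k$, its $k$-th letter on wire 2 is preceded by at most $\kappa+k$ letters on wire 1. Here $\kappa$ is the number of leading $t$'s on wire 1.

Every history at every state of $B$ has a prompt path. Paths from $q_0$ and paths through the prefix decoy are prompt. A history in $M_{\bowtie}$ can be generated in the length decoy by performing all transitions that use wire 2 first. The intermediate states of split transitions only append a letter on wire 1, which preserves promptness.

Choose a prompt path for $B$. Interleave the hubs greedily, making them wait only for receipts on directed wires. If this gets stuck, then by consistency both hubs are unfinished and waiting.

Hub $A$ can wait only on wire 2, say for its $k$-th letter. By then it has finished with wire 3, and on wire 1 it has sent some $t^n$ followed by $k$ letters of $\Sigma$. So $B$ is waiting for letter $n+k+1$ on wire 1 before sending its $k$-th letter on wire 2. Since $\kappa=n$, this contradicts promptness. Thus Lemma 5(b) applies.

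By Lemmas 4 and 7, the protocol has RCP. Its target is reachable exactly in positive instances.

## 8. Proof of Theorem A(2)

Sections 6 and 7 compute strict protocols that always have RCP, together with a configuration $(\mathbf s,\text{empty})$ that is reachable exactly in positive instances. It remains to treat deadlock and composite states.

Give each process a chain of new states starting at its state in $\mathbf s$. Along the chain it sends a new letter $\mathsf{end}$ on every outgoing channel, receives $\mathsf{end}$ on every incoming channel, and halts. An isolated process counts as halted already.

Also let each process with an outgoing channel send a new letter $\mathsf{junk}$ from any of its non-halting states so far, entering a further state with no transitions. No process can receive $\mathsf{junk}$.

A run has boundedly many new moves, and they can all be postponed until after the old moves. A single move preserves rationality, so RCP still holds.

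All processes can halt exactly when $(\mathbf s,\text{empty})$ was reachable, and the resulting configuration is a deadlock. Conversely, in a deadlock no $\mathsf{junk}$ has been sent, so every process with an outgoing channel has halted. Every $\mathsf{end}$ has therefore been sent. Since the channels are empty, every $\mathsf{end}$ has been received, so all processes have halted. ∎

## 9. Dumbbells and the proof of Theorem B

The positive half was proved in §3. Theorem A(2) covers figure-eights and thetas, since the reachable set is itself an inductive invariant. It remains to treat dumbbells. Here each cycle serves as the measuring rod for the other.

Each hub has ports 1 and 2 on its own cycle, with port 1 the sending port if that wire is directed. Its port 3 is on the connecting wire. All wires have alphabet $\Gamma$. Both hubs run the same automaton:

* $\mathcal T$, handling each input letter at port 2 and then the output letter at port 1;
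* a loop at $q_0$ that handles $t$ at port 1;
* loops at $q_f$ that handle any $a\in\Sigma$ at port 2 and then $t$ at port 3.

In this section $x$ and $y$ denote the two hubs' history triples, and $X_q$ is the history set at $q$.

The target has both hubs at $q_f$, resting relays and empty channels. It requires $x_1=x_2$, $y_1=y_2$ and $x_3=y_3$. Histories at $q_f$ have the form

$$(t^nh',\ t^\kappa hf,\ t^{|f|}),\qquad (t^\kappa h,h')\in P_{q_f}.$$

So reaching the target requires a genuine pair. Conversely, given a genuine pair, let both hubs use it with $n=\kappa$ and $hf=h'$. Lemma 5(b) applies by running one hub after the other, the sender first if the connecting wire is directed. Thus the target is reachable exactly in positive instances.

Now fix a negative instance. We construct a rational inductive invariant avoiding the target.

Let $\Omega$ be the set of all triples. Put $X'_q=X_q$ for $q\ne q_f$. Let $X'_{q_f}$ consist of the triples whose first two words are prefix-incomparable. Since $K_{q_f}=\emptyset$, we have $X_{q_f}\subseteq X'_{q_f}$. Put

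$$\lambda(x)=|x_1|-|x_2|+|x_3|,\qquad\Lambda=\{(x,y):\lambda(x)\ne\lambda(y)\}.$$

For $q,q'\ne q_0$, define

$$Z(q_0,q_0)=X_{q_0}\times X_{q_0},\qquad Z(q_0,q')=X_{q_0}\times\Omega,\qquad Z(q,q_0)=\Omega\times X_{q_0},$$

$$Z(q,q')=(X'_q\times\Omega)\cup(\Omega\times X'_{q'})\cup\Lambda .$$

At the intermediate state of a split transition, append the letter already handled.

Only the loop at $q_0$ changes $\lambda$, so this family is closed under hub transitions. The sets $\mathrm{Con}(Z(\cdot,\cdot))$ therefore form an inductive invariant. It avoids the target, because the three required equalities exclude each part of $Z(q_f,q_f)$.

By Lemmas 3(c) and 4, it remains to show that each displayed set has rational cancellation. The sets involving $q_0$ are automatic, and so is $X'_{q_f}\times\Omega$. Also $D(\Lambda)=\Lambda$, which is a Presburger length condition.

For $q\notin\{q_0,q_f\}$, cancelling on the first hub's cycle gives

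$$D(X_q\times\Omega)=\bigcup_s\{(ch',h,\varepsilon):c\in K_s,\ (h,h')\in P_{s,q}\}\times\Omega .$$

Since $\lambda(ch',h,\varepsilon)=|c|$, the union of this set with $\Lambda$ equals

$$\Lambda\ \cup\ \bigcup_s\{((ch',h,\varepsilon),y):(h,h')\in P_{s,q},\ (c,t^m)\in J_s,\ \lambda(y)=m\text{ for some }m\}.$$

Each set in the union over $s$ is a coordinatewise rational image of $J_s$, and so is rational by Lemma 6. The other hub is symmetric.

Every instance of the reduction thus satisfies the promise of Theorem B, which completes the proof. ∎
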